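\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newenvironment{proof}{\noindent{\it Proof.~~}}{\ \rule{1mm}{2mm}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Moser's sets and short cycles in Eulerian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be an Eulerian directed graph with $n$ vertices and average degree $d>0$. We prove that $\Gamma$ has a directed cycle of length less than
$$\frac43\cdot\frac nd+2.$$
The bound of Huang, Ma, Shapira, Sudakov and Yuster was $6n/d$. Our main tool is an inequality of Scherk--Kemperman type that requires no automorphisms.

We also show that the factor $4/3$ cannot be lowered below $5/4$. Thus the Caccetta--H\"aggkvist bound is false for the average degree of Eulerian graphs. Finally, we prove that the Behzad--Chartrand--Wall Conjecture is equivalent, for each girth, to its version with minimum indegree and outdegree.
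\end{abstract}

\section{Introduction}

Let $A$ and $B$ be finite sets in a group, with $A\cap B^{-1}=\{1\}$. The Scherk--Kemperman Theorem \cite{sch,kemp} gives $|AB|\ge |A|+|B|-1$. Hamidoune \cite{Hext} extended it to vertex-transitive relations. In a finite loopless relation of this kind with degree $r$, a set containing a vertex $v$ and no in-neighbour of $v$ has at least $r$ out-neighbours outside itself.

Applying this to the balls around $v$, one finds that the order $n$ and the girth $g$ satisfy
\begin{equation}\label{bcw}
n\ge (g-1)r+1,
\end{equation}
an inequality which goes back to \cite{H81}. Behzad, Chartrand and Wall \cite{bcw} conjectured (\ref{bcw}) for every graph whose indegrees and outdegrees all equal $r$. Caccetta and H\"aggkvist \cite{ch} conjectured it for every graph with minimum outdegree $r$. The problem is thus to decide how much survives when the automorphisms are removed.

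Chv\'atal and Szemer\'edi \cite{cs} proved that $g\le n/r+2500$, and Shen \cite{shen} reduced the constant to $73$. It is reported in \cite{ai} that Liu has obtained $4$, and that Arendacz, Grzesik, Kuc and Sikora have obtained $5/2$. The bipartite case was settled by Ning \cite{ning} and by Ai, Gutin, Hao and Liu \cite{ai}. Seymour's Second Neighbourhood Conjecture was recently proved \cite{oai,bcct}, and Chang, Feng and Zhao \cite{cfz} extended it to a Scherk--Kemperman inequality for two arbitrary relations, valid at some vertex. On the other hand, Mader \cite{mader} gave regular graphs in which Hamidoune's inequality fails at every vertex; see also \cite{steiner}.

These bounds on the girth all involve the minimum degree. Suppose now that the graph is only {\em Eulerian}: at each vertex, the indegree equals the outdegree. Let $m$ be the number of arcs and put $d=m/n$. The results above do not apply well here, since an Eulerian graph need not have a subgraph whose minimum degree is comparable to $d$. Using feedback arc sets, Huang, Ma, Shapira, Sudakov and Yuster \cite{hmssy} proved that $g\le 6n/d$. We know of no better earlier bound. Inequality (\ref{bcw}) suggests that the right factor might be $1$.

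Our main result states that
$$g<\frac43\cdot\frac nd+2.$$
The factor $1$ turns out to be wrong: for every $g\ge 3$, we construct Eulerian graphs of girth $g$ with $gd/n$ arbitrarily close to $5/4$. The best asymptotic factor therefore lies between $5/4$ and $4/3$. We do not close this gap, but we prove that $5/4$ is exact for cyclically layered graphs.

We do not settle the conjectures of \cite{bcw,ch}. We show, however, that if (\ref{bcw}) holds for regular graphs of girth at least $g$, then it holds for all such graphs whose indegrees and outdegrees are at least $r$.

Our way of averaging cuts is a local form of the argument of \cite{hmssy}, where the cuts come from a single linear order. Counting configurations on three vertices was used in this context by Bondy \cite{bondy}. Pairs of vertices are counted at complementary radii in \cite{ai}, and reachable sets are averaged against a stationary distribution in \cite{ning}.

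\section{Some Terminology}

A {\em graph} is a finite loopless relation $\Gamma=(V,E)$ with $E\ne\emptyset$. We write $xy$ for the arc $(x,y)$, and we put $n=|V|$, $m=|E|$ and $d=m/n$. For any relation $R$ on $V$, we write
$$R(v)=\{x:(v,x)\in R\},\qquad R^-(v)=\{x:(x,v)\in R\}.$$
The graph is {\em Eulerian} if $|\Gamma(v)|=|\Gamma^-(v)|$ for every $v$; it need not be connected. It is {\em $r$--regular} if all these numbers equal $r$. It is {\em oriented} if $xy$ and $yx$ are never both arcs.

Paths and cycles are directed. The length of a shortest path from $x$ to $y$ is denoted by $\dist(x,y)$, and may be infinite. The {\em girth} $g$ is the length of a shortest cycle. An Eulerian graph has finite girth.

For $X\subset V$, let $\lambda^+(X)$ and $\lambda^-(X)$ be the numbers of arcs leaving and entering $X$. In an Eulerian graph these numbers are equal, and we denote them by $\lambda(X)$. In that case $\lambda(X)=\lambda(V\setminus X)$.

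A {\em transitive triangle} is a triple $(x,y,w)$ such that $xy$, $yw$ and $xw$ are arcs. Let $t$ be the number of transitive triangles, and put
$$S=\frac12\sum_{v\in V}\left(|\Gamma(v)|^2+|\Gamma^-(v)|^2\right).$$
By convexity, $S\ge nd^2$. In an oriented graph, the triangle $(x,y,w)$ is determined by the unordered pair of arcs $\{xy,xw\}$, and also by the pair $\{xw,yw\}$. Hence, for an oriented graph,
\begin{equation}\label{tbound}
t\le (S-m)/2.
\end{equation}

\section{Moser's sets}

Following \cite{Hext}, we call $X\subset V$ a {\em $v$--Moser's set} if $v\in X$ and $X\cap\Gamma^-(v)=\emptyset$. Without symmetry, a single Moser's set may have a small boundary. We therefore choose one at every vertex, and we count boundary arcs along both the rows and the columns of the resulting relation.

\begin{theorem}\label{moser}
Let $\Gamma$ be an oriented graph. Let $R$ be a relation on $V$ such that, for every $v$, the set $R(v)$ is a $v$--Moser's set containing $\Gamma(v)$. Then
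$$\sum_{v\in V}\Big(\lambda^-(R(v))+\lambda^+(R^-(v))\Big)\ge 2(S-t).$$
\end{theorem}

\begin{proof}
By hypothesis, $R$ contains every arc and contains the reverse of no arc. The left-hand side equals $|P|+|Q|$, where
\begin{eqnarray*}
P&=&\{(v,x,y): xy\in E,\ (v,x)\notin R,\ (v,y)\in R\},\\
Q&=&\{(v,x,y): xy\in E,\ (x,v)\in R,\ (y,v)\notin R\}.
\end{eqnarray*}
Let $I$ be the set of triples $(v,x,y)$ with $xy,vy\in E$, and let $J$ be the set of those with $xy,xv\in E$. The two arcs are allowed to coincide, so that $|I|+|J|=2S$.

A triple of $I$ satisfies $(v,y)\in R$ and $(y,v)\notin R$. Hence it lies in $P$ exactly when $(v,x)\notin R$, and in $Q$ exactly when $(x,v)\in R$. Exchanging $v$ and $x$ is therefore a bijection from $I\setminus P$ onto $I\cap Q$. Thus
$$|I\cap P|+|I\cap Q|=|I|.$$

A triple of $J$ satisfies $(x,v)\in R$ and $(v,x)\notin R$. Hence it lies in $P$ exactly when $(v,y)\in R$, and in $Q$ exactly when $(y,v)\notin R$. Exchanging $v$ and $y$, we obtain
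$$|J\cap P|+|J\cap Q|=|J|.$$

Finally, $(v,x,y)\in I\cap J$ if and only if $(x,v,y)$ is a transitive triangle. It follows that $|P|+|Q|\ge |I|+|J|-2|I\cap J|=2S-2t$.
\end{proof}

By (\ref{tbound}), the average over $v$ of the summand in Theorem \ref{moser} is at least $d(d+1)$. Equality holds for the Cayley graph of $\mathbb Z_n$ defined by $\{1,\dots,r\}$, with $R(v)=\{v,\dots,v+s\}$ and $r\le s\le n-1-r$.

A map $f:V\to\mathbb Z$ will be called a {\em level function} if $f(y)\le f(x)+1$ for every arc $xy$. The arc is {\em rising} if equality holds. We denote the number of rising arcs by $\rho(f)$. An arc $xy$ leaves the set $\{z:f(z)\le j\}$ if and only if it is rising and $f(x)=j$. Hence, in an Eulerian graph,
\begin{equation}\label{coarea}
\rho(f)=\sum_{j\in\mathbb Z}\lambda(\{z:f(z)\le j\}).
\end{equation}
By the triangle inequality, every vertex $v$ defines two level functions,
$$f_v(x)=\min(\dist(v,x),g-1),\qquad f^v(x)=-\min(\dist(x,v),g-1).$$

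\begin{lemma}\label{many}
Let $\Gamma$ be an Eulerian graph with girth $g\ge3$. Then
$$\sum_{v\in V}\big(\rho(f_v)+\rho(f^v)\big)\ge 2m+2(g-2)(S-t).$$
\end{lemma}

\begin{proof}
For $0\le j\le g-2$, put $R_j=\{(x,y):\dist(x,y)\le j\}$. We have
$$\{z:f_v(z)\le j\}=R_j(v),\qquad \{z:f^v(z)\le -j-1\}=V\setminus R_j^-(v).$$
By (\ref{coarea}), the sum to be estimated equals
$$\sum_{j=0}^{g-2}\ \sum_{v\in V}\Big(\lambda(R_j(v))+\lambda(R_j^-(v))\Big).$$
The term with $j=0$ is $2m$. Suppose that $1\le j\le g-2$. Then $R_j(v)$ contains $v$ and $\Gamma(v)$. It avoids $\Gamma^-(v)$, since otherwise there would be a cycle of length at most $j+1<g$. By Theorem \ref{moser}, the corresponding term is at least $2(S-t)$.
\end{proof}

\section{A first step}

A direct upper bound on the number of rising arcs already replaces the factor $6$ by $2$. It also gives an exact result when there are no transitive triangles.

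\begin{proposition}\label{first}
Let $\Gamma$ be an Eulerian graph with girth $g\ge3$. Then $nm\ge gS-(g-1)t$.
\end{proposition}

\begin{proof}
Let $I$ and $J$ be as in the proof of Theorem \ref{moser}. The set $I\cup J$ has $2S-t$ triples $(v,x,y)$, and exactly $m$ of them have $x=v$. For any other triple of $I\cup J$, either $f_v(y)=1\le f_v(x)$ or $f_v(x)=g-1$. In both cases $xy$ is not rising for $f_v$. Hence
$$\sum_{v\in V}\rho(f_v)\le nm-(2S-t-m).$$
Reversing all arcs, we get the same bound for $\sum_v\rho(f^v)$. By Lemma \ref{many}, we have $nm-2S+t\ge (g-2)(S-t)$.
\end{proof}

\begin{corollary}
Let $\Gamma$ be an Eulerian graph with girth $g\ge3$. Then $2n\ge (g+1)d+g-1$. If $\Gamma$ has no transitive triangle, then $n\ge gd$.
\end{corollary}

\begin{proof}
Combine Proposition \ref{first} with $S\ge md$, and with (\ref{tbound}) or $t=0$ respectively.
\end{proof}

Regular tournaments attain the first bound. The second is attained by a cycle whose vertices are replaced by independent sets of equal size.

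\section{The main result}

Lemma \ref{many} is weakest when transitive triangles are numerous. But the arcs $xy$ and $yw$ of a transitive triangle $(x,y,w)$ cannot both be rising. The next lemma turns this obstruction into a quantitative statement.

\begin{lemma}\label{few}
Let $f$ be a level function on an oriented graph. Then
$$S-t\ge \frac34\,d\,\rho(f).$$
\end{lemma}

\begin{proof}
For a vertex $v$, let $a_+(v)$ and $b_+(v)$ be the numbers of rising and non-rising arcs with tail $v$. Define $a_-(v)$ and $b_-(v)$ in the same way for the arcs with head $v$. All sums below run over $v\in V$.

Let $t_1$ be the number of transitive triangles $(x,y,w)$ in which both $xy$ and $xw$ are rising. Since a triangle is determined by the pair $\{xy,xw\}$, we have
$$t-t_1\le\sum\Big(a_+b_++\frac12b_+^2\Big),\qquad t_1\le\sum\frac12a_+^2.$$
In a triangle counted by $t_1$ we have $f(y)=f(w)$, so that $xw$ is rising and $yw$ is not. Since the triangle is determined by these two arcs, we have also
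$$t_1\le\sum a_-b_-.$$
We use the two bounds on $t_1$ with weights $1/4$ and $3/4$, and obtain
\begin{equation}\label{oneside}
t\le\sum\Big(a_+b_++\frac12b_+^2+\frac18a_+^2+\frac34a_-b_-\Big).
\end{equation}

The map $-f$ is a level function on the reverse graph, and its rising arcs are the reverses of the rising arcs of $f$. The reverse graph also has $t$ transitive triangles. Hence (\ref{oneside}) remains true when the subscripts $+$ and $-$ are exchanged. Subtracting both versions from
$$2S=\sum\Big((a_++b_+)^2+(a_-+b_-)^2\Big),$$
we find that
$$2(S-t)\ge\sum\Big(q(a_+,b_+)+q(a_-,b_-)\Big),$$
where
$$q(a,b)=\frac78a^2+\frac14ab+\frac12b^2=\frac34\,a(a+b)+\frac18(a-2b)^2.$$
The form $q$ is positive definite, and hence convex. The $2n$ points $(a_\pm(v),b_\pm(v))$ have a mean $(\bar a,\bar b)$ with $\bar a=\rho(f)/n$ and $\bar a+\bar b=d$. Therefore
$$S-t\ge n\,q(\bar a,\bar b)\ge\frac34\,n\,\bar a(\bar a+\bar b)=\frac34\,d\,\rho(f),$$
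as required.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be an Eulerian graph with $n$ vertices, $m$ arcs and girth $g$. Then
$$g<\frac{4n^2}{3m}+2.$$
\end{theorem}

\begin{proof}
We may assume that $g\ge3$, so that $\Gamma$ is oriented. By Lemma \ref{many}, one of the $2n$ level functions $f_v$, $f^v$, say $f$, satisfies $n\rho(f)\ge m+(g-2)(S-t)$. By Lemma \ref{few},
$$n\rho(f)>\frac34(g-2)\,d\,\rho(f).$$
In particular $\rho(f)>0$, and hence $g-2<4n/(3d)$.
\end{proof}

\begin{corollary}
A graph with $n$ vertices and finite girth $g\ge3$, Eulerian or not, has fewer than $4n^2/(3g(g-2))$ pairwise arc-disjoint cycles.
\end{corollary}

\begin{proof}
The arcs of $k\ge1$ arc-disjoint cycles form an Eulerian graph on $V$ with at least $kg$ arcs and girth at least $g$. Apply Theorem \ref{main} to this graph.
\end{proof}

\section{The factor $5/4$}

Let $g\ge3$. A graph will be called {\em $g$--layered} if $V$ has a partition $(V_i)_{i\in\mathbb Z_g}$ such that each $V_i$ induces an acyclic subgraph and $\Gamma(v)\subset V_i\cup V_{i+1}$ for every $v\in V_i$. Every cycle then meets all the layers, so the girth is at least $g$.

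\begin{theorem}\label{example}
Let $g\ge3$ and $s\ge1$ be integers. There is a $g$--layered Eulerian graph of girth $g$ with
$$n=g(2s+1),\qquad m=g\big((2s+1)^2+s^2\big).$$
In particular, $gm/n^2$ tends to $5/4$ as $s$ tends to infinity.
\end{theorem}

\begin{proof}
Take $V_i=\{i\}\times\{0,\dots,2s\}$, with the arcs
$$\begin{array}{ll}
(i,x)\to(i,y)&\mbox{for } x<y\le x+s,\\
(i,x)\to(i+1,y)&\mbox{for } y\le x+s.
\end{array}$$
The graph is $g$--layered, and the vertices $(i,0)$ form a cycle of length $g$.

If $x\le s$, then $(i,x)$ has outdegree $s+(x+s+1)$ and indegree $x+(2s+1)$. If $x\ge s$, then it has outdegree $(2s-x)+(2s+1)$ and indegree $s+(3s-x+1)$. In both cases, the two degrees equal $2s+1+\min(x,2s-x)$. Their sum over a layer is $(2s+1)^2+s^2$.
\end{proof}

Thus no bound $g\le c\,n/d+O(1)$ with $c<5/4$ holds for all Eulerian graphs. Moreover, for every $g\ge6$ and all large $s$, these graphs satisfy $n<(g-1)d$. Hence (\ref{bcw}) fails for the average degree at every girth $g\ge6$.

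The construction is asymptotically optimal among layered graphs, even if the layers have different sizes.

\begin{theorem}
Let $\Gamma$ be a $g$--layered Eulerian graph. Then $m\le 5n^2/(4g)$.
\end{theorem}

\begin{proof}
Divide a circle of length $g$ into $n$ equal intervals. Assign them to the vertices, layer after layer, ordering each layer so that its inner arcs go forward. The layer $V_i$ then occupies a length $s_i=g|V_i|/n$, and $\sum s_i=g$.

For an arc $e$, let $\ell(e)$ be the forward distance from the midpoint of its tail to the midpoint of its head. Put $\epsilon(e)=1$ if $e$ changes layer, and $\epsilon(e)=0$ otherwise. Since $\Gamma$ is Eulerian, the same number $F$ of arcs passes over every point of the circle other than the midpoints. Hence $\sum_e\ell(e)=gF=\sum_e\epsilon(e)$, and
$$m=\sum_{e\in E}\big(1+2\epsilon(e)-2\ell(e)\big).$$

Now $\ell(e)$ is the mean forward distance over the product of the two intervals of $e$. These products have area $(g/n)^2$ and have disjoint interiors. Write $z_+=\max(z,0)$. Integrating over all pairs of points in one layer or in consecutive layers, we obtain
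$$\frac{g^2m}{n^2}\le\sum_i\left(\int_0^{s_i}(s_i-z)(1-2z)_+\,dz+\int_0^{s_i}\!\!\int_0^{s_{i+1}}(3-2y-2z)_+\,dz\,dy\right).$$
The two integrals are equal to
$$\frac{6s_i-1+(1-2s_i)_+^3}{24}$$
and
$$\frac{27-(3-2s_i)_+^3-(3-2s_{i+1})_+^3+(3-2s_i-2s_{i+1})_+^3}{24}.$$
By convexity, $2(3-2s_i-2s_{i+1})_+^3\le(3-4s_i)_+^3+(3-4s_{i+1})_+^3$. Therefore
$$\frac{24g^2m}{n^2}\le\sum_i\big(18s_i+12-H(s_i)\big),$$
where
$$H(s)=12s-14+2(3-2s)_+^3-(3-4s)_+^3-(1-2s)_+^3.$$

It remains to check that $H(s)\ge0$ for $s\ge0$, since $\sum_i(18s_i+12)=30g$. This is clear for $s\ge3/2$. Otherwise put $u=2-2s$, so that $-1\le u\le2$ and
$$H(s)=2u^2(u+3)-(2u-1)_+^3-(u-1)_+^3.$$
If $u\le1/2$, the last two terms vanish. If $1/2\le u\le2$, then $2u-1\le3u/2$ and $(u-1)_+\le u/2$, so that $H(s)\ge6u^2-3u^3/2\ge0$.
\end{proof}

\section{Regular graphs}

In Theorem \ref{example}, arcs between layers are deleted to correct the imbalance inside the layers. The same device shows that exact regularity gives no advantage in the Behzad--Chartrand--Wall Conjecture.

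\begin{theorem}
For each integer $g\ge2$, the following statements are equivalent.
\begin{itemize}
\item[(i)] For all $r\ge1$, every $r$--regular graph with girth at least $g$ has at least $(g-1)r+1$ vertices.
\item[(ii)] For all $r\ge1$, every graph with girth at least $g$ whose indegrees and outdegrees are all at least $r$ has at least $(g-1)r+1$ vertices.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Put $k=g-1$, and let $\Gamma$ be a counterexample to (ii), so that $n\le kr$.

The non-negative integers $|\Gamma(x)|-r$ and $|\Gamma^-(y)|-r$ have the same sum $m-rn$. Hence there is a matrix $(\mu(x,y))_{x,y\in V}$ of non-negative integers with the former as row sums and the latter as column sums. Choose an integer $h$ greater than all its entries. Define a graph on $\mathbb Z_{kh+1}\times V$ by the arcs
$$\begin{array}{ll}
(i,x)\to(i,y)&\mbox{for } xy\in E,\\
(i,x)\to(i+j,y)&\mbox{for } \mu(x,y)<j\le h.
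\end{array}$$
The outdegree of $(i,x)$ is $|\Gamma(x)|+\sum_y(h-\mu(x,y))=hn+r$, and its indegree is computed in the same way. Thus the new graph is $(hn+r)$--regular.

A cycle using only arcs of the first kind lies in a copy of $\Gamma$, and has length at least $g$. Along any other cycle, the increments $j$ add up to a positive multiple of $kh+1$, so there are at least $k+1=g$ of them. Finally, the number of vertices is
$$(kh+1)n\le k(hn+r).$$
Hence the new graph is a counterexample to (i).
\end{proof}

\end{document}
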